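\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\SK}{\operatorname{SK}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\widetilde}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
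\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{deff}[lemma]{Definition}
\numberwithin{equation}{section}

\title{$\SK_n$ of valued and graded division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hazrat and Wadsworth proved that a tame division algebra $D$ over a henselian field $F$ has the same reduced Whitehead group $\SK_1$ as its associated graded algebra $\gr(D)$. This theorem is extended to higher $K$-theory. A specialization map $K_n(D)\to K_n(\gr(D))$ is constructed, and it is shown to induce an isomorphism on $\SK_2$ for every tame $D$, and on $\SK_n$ for all $n$ when $F$ and its residue field have the same characteristic. The value group is arbitrary, and the residue characteristic may divide the index. This range is exact: in mixed characteristic $(0,p)$ there are counterexamples for every $p$ and every $n\ge3$.
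\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a division algebra of finite dimension over its center $F$, and suppose that $F$ carries a henselian valuation, with residue field $\ov F$. The valuation extends to $D$ and determines a graded division algebra $\gr(D)$. Hazrat and Wadsworth (\cite{HaW1}, Th.~4.8) proved that $\SK_1(D)\cong\SK_1(\gr(D))$ whenever $D$ is tame. Their proof rests on the Congruence Theorem, which goes back to Platonov \cite{P}: a $1$-unit of $D$ of reduced norm $1$ is a product of commutators.

The comparison has since been carried over to unitary $\SK_1$ in \cite{HaW2}, and studied for the torsion of $K_1$ in \cite{KKW}. Beyond degree one, the closest results known to us concern special centers or commutative $D$. Over a local field, the completed $K$-groups of $D$ were compared with those of $F$ by Suslin and Yufryakov \cite{SY} and by Hesselholt, Larsen and Lindenstrauss \cite{HLL}. Matsukawa \cite{Ma} has recently made this comparison integral, and has shown that $\SK_2$ vanishes over global fields and two-dimensional local fields. For an arbitrary henselian field $F$, Feld \cite{F} computes $K_*(F;\zz/m)$ from the residue field and the value group when $m$ is a prime power invertible in $\ov F$.

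In this paper we treat all tame division algebras over all henselian fields. Let $\SK_n(D)$ be the group of elements of $K_n(D)$ that vanish over every splitting field. For $n=1,2$ this is the kernel of the reduced norm; in degree $3$ there is in general no reduced norm \cite{Me}. We construct a map $\rho_n\colon K_n(D)\to K_n(\gr(D))$ and prove (Th.~\ref{main}) that it induces an isomorphism
\[
\SK_n(D)\ \cong\ \SK_n(\gr(D))\qquad\text{if $n\le2$, or if $\chr(F)=\chr(\ov F)$.}
\]
In the same range $\rho_n$ is onto and its kernel does not depend on $D$ (Prop.~\ref{congru}). This is the Congruence Theorem in degree $n$. The case $n=1$ is the theorem of Hazrat and Wadsworth, which is not used in our proof.

It is natural to ask whether the isomorphism holds in all degrees and all characteristics. It does not. For each prime $p$ and each $n\ge3$ we exhibit a tame $D$ with $\chr(F)=0$ and $\chr(\ov F)=p$ such that $\SK_n(D)\neq0$ and $\SK_n(\gr(D))=0$ (Th.~\ref{fails}). Thus the triples $(n,\chr(F),\chr(\ov F))$ for which the comparison theorem holds are completely determined.

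There is in general no ring homomorphism between $D$ and $\gr(D)$, so the first task is to define $\rho_n$. We use a combinatorial version of the space of norms of Goldman--Iwahori \cite{GI} and Bruhat--Tits \cite{BT}, and the assembly map of \cite{DL}. We then show that the homotopy fiber of $\rho$ can be recovered from an unramified splitting field by taking homotopy orbits (Th.~\ref{descent}). This replaces the commutator calculations available in degree one. The proof adapts the rigidity method of Suslin, Gabber and Gillet--Thomason \cite{Su1,Ga,GT}. Transfers from splitting fields and from homotopy orbits are also used in \cite{Ma}.

Section~\ref{prel} fixes notation and lists the results that we quote. The map $\rho$ is constructed in Section~\ref{spec}. The main theorem is proved in Section~\ref{valued}, and the counterexamples are given in Section~\ref{mixed}. Two tools are proved at the end: the contractibility of the complex of norms in Appendix~\ref{appnorms}, and the form of rigidity that we need in Appendix~\ref{apprigid}.

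\section{Valued division algebras and reduced Whitehead groups}\label{prel}

Fix an ordered field $\Omega$ whose additive group contains the value groups under consideration as ordered subgroups. (A sufficiently saturated real closed field will do.) A \emph{filtered ring} is a ring $A$ with a function $v\colon A\to\Omega\cup\{\infty\}$, infinite exactly at $0$, such that $v(1)=0$, $v(a-b)\ge\min(v(a),v(b))$ and $v(ab)\ge v(a)+v(b)$. Homomorphisms of filtered rings may not decrease values. With the evident notation, put
\[
\gr(A)=\textstyle\bigoplus_{\ga\in\Omega}A^{\ge\ga}/A^{>\ga},
\]
and write $\ti a$ for the image of $a$ in degree $v(a)$. For a valued division algebra $D$ we write $V_D$, $M_D$, $\ov D$ and $\Ga_D$ for the valuation ring, its maximal ideal, the residue algebra and the value group. Division algebras, graded or not, are finite-dimensional over their centers, and grade groups are torsion-free abelian. The quotient division algebra $q(E)$ of a graded division algebra $E$ has a valuation with $\gr(q(E))=E$ (\cite{HaW1}, \S2).

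Let $F=Z(D)$ be henselian. Then $D$ is \emph{tame} if $[\gr(D):\gr(F)]=[D:F]$ and $Z(\gr(D))=\gr(F)$. We need two facts from \cite{HwW}, Prop.~4.3 and \S5.
\begin{enumerate}
\item[(T1)] $D$ is tame if and only if either $\chr(\ov F)=0$, or $\chr(\ov F)=p>0$ and the $p$-primary component of $D$ has an unramified splitting field.
\item[(T2)] Two tame $F$-central division algebras are $F$-isomorphic if their associated graded $\gr(F)$-algebras are isomorphic.
\end{enumerate}

A \emph{norm} on a finite-dimensional right $D$-space $W$ is a function $\alpha\colon W\to\Omega\cup\{\infty\}$, infinite exactly at $0$, which has a \emph{splitting base}, i.e., a base $(e_i)$ with $\alpha(\sum e_ic_i)=\min_i(\alpha(e_i)+v(c_i))$. Every nonzero vector lies in a splitting base, and a norm restricts to a norm on each subspace (\cite{RTW}, \S2). If $W\neq0$, the ring $\End_D(W)$ is filtered by $v(f)=\min_{w\ne0}(\alpha(fw)-\alpha(w))$. The following lemma is a special case of the theory of gauges \cite{TW}.

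\begin{lemma}\label{gauge}
Let $D$ be tame, and let $L$ be a valued field extension of $F$. Filter $D_L=D\otimes_FL$ so that a splitting base of $D$ over $F$ remains a splitting base, with the same values; thus $\gr(D_L)=\gr(D)\otimes_{\gr(F)}\gr(L)$. If $L$ splits $D$, then $D_L\cong\End_L(W)$ as filtered rings, for some normed $L$-space $W$.
\end{lemma}

\begin{proof}
Let $W$ be a minimal left ideal of $D_L$ with the induced norm. The isomorphism $D_L\to\End_L(W)$ does not decrease values. The induced map of graded rings is injective, because $\gr(D_L)$ is graded simple. Hence values are preserved.
\end{proof}

A \emph{ringoid} is a small preadditive category, and a ring is a ringoid with one object. For a ringoid $\mathcal C$, let $K(\mathcal C)$ be the connective $K$-theory spectrum, i.e., the group completion of the groupoid of finitely generated projective modules. It is the filtered colimit of the $K$-theory spectra of the rings $\bigoplus_{x,y\in\Sigma}\Hom(x,y)$, for finite sets $\Sigma$ of objects. We write $|\cdot|$ for geometric realization and $(\cdot)_{hG}$ for homotopy orbits. Group completion is a left adjoint, so it commutes with realization. Put $KH(\mathcal C)=|K(\mathcal C[\Delta^\bullet])|$, where $\Delta^\bullet$ is the algebraic simplex. We use the following results.
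\begin{enumerate}
\item[(K1)] If $\sigma$ is an automorphism of a regular noetherian ring $R$, then $K(R)_{h\zz}\simeq K(R[x^{\pm1};\sigma])$ (\cite{Gr,LS}).
\item[(K2)] If $J$ is a nilpotent ideal of a ring $\Lambda$ and $\Lambda/J$ is semisimple, then $KH(\Lambda)\simeq KH(\Lambda/J)\simeq K(\Lambda/J)$ (\cite{W2}; the negative $K$-groups involved vanish).
\item[(K3)] If a field $F$ is algebraically closed in a field $M$, then $K_2(F)\to K_2(M)$ is injective (\cite{Su2}).
\item[(K4)] If $\chr(F)=p>0$, then $K_j(F)$ has no $p$-torsion, and $K_j(F)/p$ embeds naturally in the absolute differential $j$-forms of $F$ (\cite{GL,BK}). Hence $K_j(F)/p\to K_j(L)/p$ is injective for $L/F$ finite separable.
\item[(K5)] Let $K_3^{\rm ind}(F)=\coker(K_3^M(F)\to K_3(F))$. Field extensions induce injections on $K_3^{\rm ind}$. If $F_0$ is the algebraic closure of the prime field in $F$, then $K_3^{\rm ind}(F)/K_3^{\rm ind}(F_0)$ is uniquely divisible (\cite{Le,MS}).
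\end{enumerate}

\begin{deff}
Let $A$ be a division algebra or a graded division algebra, with center $Z$, and let $Q$ be the quotient field of $Z$. For a field $M\supseteq Q$ splitting $A$, let $\nu_M$ be the composition $K_n(A)\to K_n(A\otimes_ZM)\cong K_n(M)$. Set
\[
\SK_n(A)=\textstyle\bigcap_M\ker(\nu_M).
\]
\end{deff}

Let $X$ be the Severi--Brauer variety of $A\otimes_ZQ$. We call $Q(X)$ the \emph{generic splitting field}. If $M$ splits $A$, then $M(X)$ is rational over $M$, so $K_n(M)\to K_n(M(X))$ is injective. Therefore $\SK_n(A)=\ker(\nu_{Q(X)})$. For ungraded $A$, the transfer from a maximal subfield shows that $\ind(A)$ kills both $\SK_n(A)$ and the kernel of $K_n(Q)\to K_n(Q(X))$.

For ungraded $A$ and $n\le2$ there is a reduced norm $\Nrd_A\colon K_n(A)\to K_n(Q)$ with $\nu_M=\res_{M/Q}\circ\Nrd_A$ for all $M$; for $n=2$ it is due to Suslin \cite{Su2}. By (K3), $\SK_n(A)=\ker(\Nrd_A)$ in these degrees.

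\section{The specialization map}\label{spec}

In this section we construct $\rho\colon K(D)\to K(\gr(D))$ and study its homotopy fiber. For $x,y\in\Omega^{q+1}$ put $\delta(x,y)=\max_i(x_i-y_i)$. Then $\delta(x,z)\le\delta(x,y)+\delta(y,z)$, and omitting or repeating coordinates does not increase $\delta$. Given a filtered ring $A$ and an $\Omega$-graded ring $S$, we thus obtain three simplicial ringoids. In degree $q$ each has $\Omega^{q+1}$ as its set of objects, composition is induced by multiplication, and the morphisms are as follows:
\begin{align*}
\cN_q(A)&:\quad \Hom(x,y)=A^{\ge\delta(x,y)};\\
\ov\cN_q(A)&:\quad \Hom(x,y)=A^{\ge\delta(x,y)}/A^{>\delta(x,y)};\\
\cG_q(S)&:\quad \Hom(x,y)=S_\ga\ \text{ if $x-y=(\ga,\dots,\ga)$, and $0$ otherwise.}
\end{align*}
Note that $\ov\cN_\bullet(A)$ is a quotient of $\cN_\bullet(A)$ and contains $\cG_\bullet(\gr(A))$. So there is a diagram, natural in $A$,
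\begin{equation}\label{zigzag}
K(A)\xleftarrow{\mathsf a}|K\cN_\bullet(A)|\xrightarrow{\mathsf r}|KH\ov\cN_\bullet(A)|\xleftarrow{\mathsf b}|K\cG_\bullet(\gr A)|\xrightarrow{\mathsf c}K(\gr A).
\end{equation}

Suppose that $S$ is supported on a subgroup $\Ga$ of $\Omega$ and has a unit in each degree $\ga\in\Ga$. For a $\Ga$-set $Y$, let $\cG(Y)$ have the set of objects $Y$ and $\Hom(x,y)=\bigoplus_{x=y+\ga}S_\ga$. The functor $K\cG(\cdot)$ takes disjoint unions to sums, $\cG(\Ga)$ is equivalent to $S_0$, and $\Omega^{\bullet+1}$ is a contractible free simplicial $\Ga$-set. Hence
\begin{equation}\label{orbits}
|K\cG_\bullet(S)|\ \simeq\ K(S_0)_{h\Ga}.
\end{equation}
For a group ring $S=S_0[\Ga]$ this is $K(S_0)\wedge B\Ga_+$. If moreover $\Ga$ is free abelian, then $B\Ga_+$ is stably a wedge of spheres, so that, naturally in $S_0$,
\begin{equation}\label{torus}
\pi_n|K\cG_\bullet(S_0[\Ga])|\ \cong\ \textstyle\bigoplus_iK_{n-i}(S_0)\otimes\bigwedge^i\Ga.
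\end{equation}

\begin{prop}\label{equiv}
Let $D$ be a valued division algebra. For $A=D$ the maps $\mathsf a$, $\mathsf b$, $\mathsf c$ are equivalences. If $W\ne0$ is a normed $D$-space, Morita equivalence identifies the diagrams \eqref{zigzag} for $\End_D(W)$ and for $D$.
\end{prop}

\begin{proof}
We begin with $\mathsf a$. Identify the object $x$ of $\cN_q(D)$ with the line $D$ equipped with the norms $v+x_0,\dots,v+x_q$. The morphisms are then the linear maps that decrease none of the norms. Each object has the local endomorphism ring $V_D$, so every finitely generated projective module is a direct sum of objects. These modules are therefore the $D$-spaces with $q+1$ norms having a common splitting base. Let $\mathcal X_q(W)$ be the set of such tuples of norms on $W$. The groupoid of projective modules is
\[
\textstyle\coprod_{r\ge0}\mathcal X_q(D^r)_{h\GL_r(D)}.
\]
The simplicial set $\mathcal X_\bullet(D^r)$ is contractible by Th.~\ref{contract}. So the realization of these groupoids is $\coprod_rB\GL_r(D)$, and group completion shows that $\mathsf a$ is an equivalence.

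For $\mathsf b$, let $J\subseteq\ov\cN_q(D)$ consist of the groups $\Hom(x,y)$ with $x-y$ nonconstant. If $x-z$ is constant and $x-y$ is not, then $\delta(x,y)+\delta(y,z)>\delta(x,z)$, so every composition $x\to y\to z$ is zero. Hence $J$ is an ideal complementary to $\cG_q(\gr(D))$. On a finite set of objects $J$ is nilpotent, since a long path revisits some object and $J$ contains no nonzero endomorphism. On such a set $\cG_q(\gr(D))$ gives a product of matrix rings over $\ov D$. Now apply (K2).

For $\mathsf c$, let $S=\gr(D)$ and $\Ga=\Ga_D$. By a filtered colimit we may assume $\Ga\cong\zz^r$, and we use induction on $r$. Choose $\Ga'$ with $\Ga/\Ga'\cong\zz$, and let $S'=\bigoplus_{\ga\in\Ga'}S_\ga$. This ring is regular noetherian and is equivalent to $\cG(\Ga/\Ga')$. The map $\mathsf c$ factors as
\[
\big(K(S_0)_{h\Ga'}\big)_{h\zz}\longrightarrow K(S')_{h\zz}\longrightarrow K(S).
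\]
These maps are equivalences by induction and by (K1).

Finally, let $\ga_1,\dots,\ga_r$ be the values of a splitting base of $W$. The rule $x\mapsto\bigoplus_i(x+(\ga_i,\dots,\ga_i))$ embeds each of the three simplicial ringoids for $\End_D(W)$ fully faithfully in the additive hull of the corresponding ringoid for $D$. Every object of the latter ringoid is a summand of an object in the image. This proves the last assertion.
\end{proof}

For $A=D$ or $\End_D(W)$, define the \emph{specialization map}
\[
\rho=\mathsf c\,\mathsf b^{-1}\mathsf r\,\mathsf a^{-1}\colon K(A)\to K(\gr(A)).
\]
It is unchanged if $\Omega$ is enlarged. Let $K(A,v)$ be its homotopy fiber, with homotopy groups $K_n(A,v)$, and let $\rho_n$ be the map on $K_n$. Put $U_n(A)=\ker(\rho_n)$ and $B_n(A)=\coker(\rho_{n+1})$. There are exact sequences
\begin{equation}\label{BU}
0\longrightarrow B_n(A)\longrightarrow K_n(A,v)\longrightarrow U_n(A)\longrightarrow0.
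\end{equation}

\begin{lemma}\label{lift}
Let $S$ be a graded ring and $s\colon S\to D$ a ring homomorphism with $s(S_\ga)\subseteq D^{\ge\ga}$ for all $\ga$. Let $\ti s\colon S\to\gr(D)$ be the induced graded homomorphism. Then $\rho_ns_*=\ti s_*$ on the image of $\pi_n|K\cG_\bullet(S)|$ in $K_n(S)$.
\end{lemma}

\begin{proof}
The map $s$ defines $\cG_\bullet(S)\to\cN_\bullet(D)$. Its composition with $\cN_\bullet(D)\to\ov\cN_\bullet(D)$ is the map induced by $\ti s$.
\end{proof}

\begin{cor}\label{low}
Let $E$ be a graded division algebra and $D$ a valued division algebra.
\begin{enumerate}
\item[(i)] The map $K_n(E)\to K_n(q(E))$ is split injective for all $n$.
\item[(ii)] $K_0(E)=\zz$ and $K_1(E)=E^*/[E^*,E^*]$, and $\rho_1$ is induced by $a\mapsto\ti a$. In particular, $K_n(D,v)=0$ for $n\le0$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Lemma~\ref{lift} with $S=E$, the map $\rho_n$ for $q(E)$ is a retraction.

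(ii) The value of $K_0(E)$ follows from \eqref{orbits}. For $a\in D^*$, apply the lemma to $S=\zz[t^{\pm1}]$ with $\deg(t)=v(a)$ and $s(t)=a$. The class of $t$ comes from the loop in $|K\cG_\bullet(S)|$ formed by the isomorphism $t\colon v(a)\to0$ and the edge $(v(a),0)$. Hence $\rho_1[a]=[\ti a]$. Take $D=q(E)$. Then (i) shows that $E^*/[E^*,E^*]\to K_1(E)$ is onto. It is injective because $a\mapsto\ti a$ is a retraction of $q(E)^*$ onto $E^*$.
\end{proof}

By (ii), our $\SK_1(E)$ is the group studied in \cite{HaW1}.

\begin{thm}\label{descent}
Let $D$ be a division algebra with henselian center $F$.
\begin{enumerate}
\item[(i)] The groups $K_n(D,v)$ are uniquely $\ell$-divisible for every prime $\ell\ne\chr(\ov F)$.
\item[(ii)] If $D$ is split by a finite unramified Galois extension $L/F$ with group $G$, then the transfer $K(D_L,v)_{hG}\to K(D,v)$ is an equivalence.
\end{enumerate}
\end{thm}

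\begin{proof}
Write $V=V_F$. In (ii), $D$ is tame by (T1), so Lemma~\ref{gauge} applies to $D_L$. Moreover, every ringoid in \eqref{zigzag} for $D_L$ is obtained from the one for $D$ by applying $\otimes_VV_L$. This defines the action of $G$ and the transfer.

For a $V$-linear ringoid $\mathcal C$, let $\Phi(\mathcal C)$ be the cofiber of multiplication by $\ell$ on $K(\mathcal C)$ in case (i), and the cofiber of $K(\mathcal C\otimes_VV_L)_{hG}\to K(\mathcal C)$ in case (ii). By Lemma~\ref{homotopy}, $\Phi$ is unchanged if $K$ is replaced by $KH$. It therefore suffices to show that $\Phi(\cN_q(D))\to\Phi(\ov\cN_q(D))$ is an equivalence for each $q$.

Restrict to a finite set of objects. We obtain a ring $\Lambda$ of matrices over $D$ and a quotient $\Lambda/I$. The diagonal entries of $\Lambda$ range over $V_D$ and those of $I$ over $M_D$, so $I$ lies in the Jacobson radical of $\Lambda$. Also $M_F\Lambda\subseteq I$. Elements of $\Lambda$ that are independent modulo $M_F\Lambda$ are independent over $F$, so $\Lambda/M_F\Lambda$ is finite-dimensional over $\ov F$. Thus $I/M_F\Lambda$ is nilpotent, and $\Phi(\Lambda/M_F\Lambda)\simeq\Phi(\Lambda/I)$ by (K2).

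Consider a $V$-subalgebra of $\Lambda$ generated by finitely many matrices having one nonzero entry each. A monomial in the generators either has square zero or has a single entry, lying on the diagonal and in $V_D$. In both cases it is integral over $V$. By Shirshov's theorem (\cite{Ro}, \S4.2), a finitely generated PI algebra whose monomials are integral is a finite module. So the subalgebra is finite over $V$, and it is free since it is torsion-free. Now $\Lambda$ is the directed union of such subalgebras, and Th.~\ref{rigid} gives $\Phi(\Lambda)\simeq\Phi(\Lambda/M_F\Lambda)$.
\end{proof}

\section{$\SK_n$ of a tame division algebra and of its graded algebra}\label{valued}

Throughout this section $F$ is henselian, $D$ is a tame $F$-central division algebra, $E=\gr(D)$ and $T=\gr(F)$. We fix an integer $n\ge1$ and assume that
\begin{equation}\label{range}
n\le2\qquad\text{or}\qquad\chr(F)=\chr(\ov F).
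\end{equation}

The graded field $T$ is the directed union of graded subfields $T_1=k_1[t_1^{\pm1},\dots,t_r^{\pm1}]$, where $k_1$ is a finitely generated subfield of $\ov F$. Fix a homogeneous $T$-base $(e_i)$ of $E$ containing $1$. When $T_1$ contains the structure constants, $E_1=\bigoplus e_iT_1$ is a graded division algebra with center $T_1$, and $E=E_1\otimes_{T_1}T$. The ring $E$ is the directed union of the $E_1$.

\begin{lemma}\label{section}
Suppose $\chr(F)=\chr(\ov F)$. For each $E_1$ there is a ring homomorphism $s\colon E_1\to D$ with $s(T_1)\subseteq F$ and $D=E_1\otimes_{T_1}F$, such that $\rho_js_*$ is the canonical map $K_j(E_1)\to K_j(E)$ for all $j$. Consequently every $\rho_j$ is onto.
\end{lemma}

\begin{proof}
The field $k_1$ is separably generated over the prime field, so it lifts to $V_F$ by Hensel's lemma. Lifting the $t_i$ as well gives $T_1\to F$. On $D_1=E_1\otimes_{T_1}F$ put $v(\sum e_ic_i)=\min(\deg(e_i)+v(c_i))$. This makes $D_1$ a filtered ring with $\gr(D_1)=E$. Hence $D_1$ is a tame division algebra, and $D_1\cong D$ by (T2).

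This isomorphism preserves the valuations, so it induces a graded $T$-automorphism of $E$. By the graded Skolem--Noether theorem (\cite{HwW}, Prop.~1.6), that automorphism is conjugation by a homogeneous unit. After composing with an inner automorphism of $D$ we may assume it is the identity. Now apply Lemma~\ref{lift} to $E_1\to D_1\cong D$.
\end{proof}

\begin{lemma}\label{fields}
The group $B_j(F)$ is zero for $j<n$ and divisible for $j=n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{section} we may assume that $n\le2$ and $\chr(\ov F)=p>0$. Let $\Ga$ be a finitely generated subgroup of $\Ga_F$. Lifting a base of $\Ga$ to $F^*$ gives a homomorphism $V_F[\Ga]\to F$, and $T$ is the union of the corresponding rings $\ov F[\Ga]$. By Lemma~\ref{lift} and \eqref{torus}, $\coker(\rho_j)$ is generated by images of the groups
\[
\textstyle\coker\big(K_{j-i}(V_F)\to K_{j-i}(\ov F)\big)\otimes\bigwedge^i\Ga.
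\]
Symbols lift from $\ov F$ to $V_F$. Hence $\rho_j$ is onto for $j\le2$, and $B_2(F)$ is a quotient of $K_3^{\rm ind}(\ov F)$.

Let $k_0$ be the algebraic closure of $\mathbb F_p$ in $\ov F$. The group $K_3(k_0)$ is torsion prime to $p$. Its image in $B_2(F)\subseteq K_2(F,v)$ is therefore zero, by Th.~\ref{descent}(i). So $B_2(F)$ is divisible by (K5).
\end{proof}

\begin{lemma}\label{coinv}
Let $L/F$ be a finite unramified Galois extension with group $G$ which splits $D$. Then the transfer $K_j(D_L,v)_G\to K_j(D,v)$ is bijective for $j\le n$.
\end{lemma}

\begin{proof}
By Th.~\ref{descent}(ii) there is a first quadrant spectral sequence
\begin{equation}\label{ss}
H_i\big(G,K_j(D_L,v)\big)\ \Longrightarrow\ K_{i+j}(D,v).
\end{equation}
The Morita isomorphism $K_j(D_L)\cong K_j(L)$ is $G$-equivariant, since $D_L$ has only one simple module. For $j<n$, Prop.~\ref{equiv} and Lemma~\ref{fields} thus identify the $G$-module $K_j(D_L,v)$ with $U_j(L)$. It suffices to show that $U_j(L)$ is cohomologically trivial for $j<n$. If $\chr(\ov F)=0$ this follows from Th.~\ref{descent}(i). So let $\chr(\ov F)=p>0$. We use induction on $j$, starting from $U_0(L)=0$.

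Let $H$ be a Sylow $p$-subgroup of $G$, and let $F'=L^H$. By Th.~\ref{descent}(i) and Nakayama's criterion (\cite{Se}, Ch.~IX), we need only show that $\widehat H^{-1}(H,U_j(L))=\widehat H^0(H,U_j(L))=0$. Equivalently, the composition of transfer and restriction
\[
U_j(L)_H\longrightarrow U_j(F')\longrightarrow U_j(L)^H
\]
must be bijective. The first map is bijective by the induction hypothesis and \eqref{ss} for the algebra $F'$. For $j=1$ the second map is the equality $1+M_{F'}=(1+M_L)^H$.

If $j\ge2$, then $n\ge3$, so $\chr(F)=p$. The second map is then injective, as $K_j(F')$ has no $p$-torsion. Take $y\in U_j(L)^H$ and put $x=N_{L/F'}(y)\in U_j(F')$. Then $\res(x)=|H|y$. Repeated use of (K4) gives $x'\in K_j(F')$ with $x=|H|x'$ and $\res(x')=y$. The group $K_j(\gr(F'))$ has no $p$-torsion, by Cor.~\ref{low}(i) and (K4). Hence $x'\in U_j(F')$, as required.
\end{proof}

\begin{prop}[Congruence Theorem in degree $n$]\label{congru}
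The map $\rho_n\colon K_n(D)\to K_n(E)$ is onto. There is an isomorphism $\theta\colon U_n(F)\to U_n(D)$ such that $\nu_M\theta=\res_{M/F}$ for every splitting field $M$ of $D$. Furthermore, $U_n(D)\cap\SK_n(D)=0$.
\end{prop}

\begin{proof}
Write $D=P\otimes_FP'$, where $P$ is the primary component for the prime $\chr(\ov F)$, and $P=F$ if $\chr(\ov F)=0$. Let $e=\ind(P')$, which is invertible in $\ov F$. Consider
\[
P\longrightarrow P\otimes P'\longrightarrow P\otimes P'\otimes P'^{\,\rm op}\longrightarrow P\otimes P'\otimes P'^{\,\rm op}\otimes P'.
\]
The composition of two consecutive arrows is the diagonal embedding in a matrix ring of size $e^2$. Hence $K(P)\to K(D)$ is an equivalence after inverting $e$. The same argument applies to $E=\gr(P)\otimes_T\gr(P')$. In view of Th.~\ref{descent}(i), $K(P,v)\to K(D,v)$ is an equivalence.

By (T1), $P$ is split by a finite unramified Galois extension $L/F$, with group $G$ say. Let $j\le n$, and let $\tau$ be the $G$-invariant composition
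\[
K_j(L)\cong K_j(P_L)\longrightarrow K_j(P)\longrightarrow K_j(D).
\]
Lemma~\ref{coinv} for $P$ gives $\tau(U_j(L))=U_j(D)$. The same lemma for $F$ gives $K_j(L,v)_G\cong K_j(F,v)$. Since $B_j(F)$ is divisible, $B_j(F)=[L:F]B_j(F)\subseteq N_{L/F}B_j(L)$. It follows from \eqref{BU} that $N_{L/F}\colon U_j(L)_G\to U_j(F)$ is bijective. So there is a surjection $\theta'\colon U_j(F)\to U_j(D)$ with $\tau=\theta'N_{L/F}$ on $U_j(L)$.

Let $M$ split $D$. The map $\nu_M\tau$ is induced by the $L$-$M$-bimodule $W\otimes_PW'$, where $W$ is a simple right $P_L$-module and $W'$ is a simple left $D_M$-module. These modules have dimensions $\ind(P)$ over $L$ and $e\ind(P)$ over $M$, so $W\otimes_PW'$ is free of rank $e$ over the product of fields $L\otimes_FM$. Therefore $\nu_M\tau=e\res_{M/F}N_{L/F}$, and
\begin{equation}\label{theta}
\nu_M\theta'=e\res_{M/F}.
\end{equation}

The group $U_j(F)$ is uniquely $\ell$-divisible for every prime $\ell\ne\chr(\ov F)$, by Th.~\ref{descent}(i) and Lemma~\ref{fields}. Now let $M$ be the generic splitting field. Then $\res_{M/F}$ is injective on $U_j(F)$. This is clear for $j\le1$ and follows from (K3) for $j=2$. In equal characteristic it holds because the kernel is torsion, while $U_j(F)$ is torsion-free by the divisibility just noted and (K4). Thus \eqref{theta} shows that $\theta'$ is bijective and that $\nu_M$ is injective on $U_j(D)$. For $j=n$ we take $\theta=\theta'\circ e^{-1}$.

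For $j=n-1$ we have $B_j(F)=B_j(L)=0$, so $\theta'$ is the composition
\[
U_j(F)\cong U_j(L)_G\cong K_j(D,v)\longrightarrow U_j(D).
\]
Its injectivity gives $B_{n-1}(D)=0$. That is, $\rho_n$ is onto.
\end{proof}

To compare $\SK_n(D)$ with $\SK_n(E)$ we must also lift splitting fields.

\begin{lemma}\label{splitlift}
Let $M$ be a splitting field of $E$. There are a valued field extension $L$ of $F$ splitting $D$ and a homomorphism $\phi\colon K_n(L)\to K_n(M)$ such that
\[
\phi\,\nu_L=\nu_M\,\rho_n\ \text{ on }K_n(D),\qquad \phi\res_{L/F}=\res_{M/T}\rho_n\ \text{ on }K_n(F).
\]
\end{lemma}

\begin{proof}
Let $T'=M[\Ga_D]$ be the group ring, with base $(z^\ga)$. It is a graded field extension of $T$ via $t\mapsto tz^{\deg(t)}$, and the augmentation $\epsilon\colon T'\to M$ is a $T$-algebra homomorphism. The rule $a\mapsto(a\otimes1)z^{\deg(a)}$ for homogeneous $a\in E$ gives a graded isomorphism $E\otimes_TT'\cong(E\otimes_TM)[\Ga_D]$.

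We construct a valued extension $L$ of $F$ with $\gr(L)=T'$ by transfinite induction. Suppose $\gr(L_1)\subsetneq T'$, and take a homogeneous $u\in T'\setminus\gr(L_1)$, of degree $\ga$. If $u$ is transcendental over $\gr(L_1)$, adjoin to $L_1$ a variable with the Gauss valuation giving it the value $\ga$. Otherwise $u$ has a monic minimal polynomial $h\in\gr(L_1)[x]$, which is homogeneous for $\deg(x)=\ga$. Lift the nonzero coefficients of $h$ to obtain a monic polynomial over $L_1$, and adjoin a root $a$. For any extension of the valuation, $v(a)=\ga$ and $h(\ti a)=0$. The fundamental inequality then gives $\gr(L_1(a))\cong\gr(L_1)[u]$. This produces $L$, which we may replace by its henselization.

As $\Ga_L=\Ga_D$, the ring $D_L^{\ge0}$ is a free $V_L$-module of rank $[D:F]$, and its reduction modulo $M_L$ is the matrix algebra $E\otimes_TM$. Since $V_L$ is henselian, $D_L^{\ge0}$ is a matrix algebra. So $L$ splits $D$. Put $\phi=\epsilon_*\rho_n$. The formulas follow from the naturality of \eqref{zigzag} for $D\to D_L$ and $F\to L$, together with Lemma~\ref{gauge} and Prop.~\ref{equiv}.
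\end{proof}

\begin{thm}\label{main}
Let $F$ be a field with a henselian valuation, and let $D$ be a tame $F$-central division algebra. If $n\le2$, or if $\chr(F)=\chr(\ov F)$, then specialization induces an isomorphism
\[
\SK_n(D)\ \cong\ \SK_n(\gr(D)).
\]
For $n\le2$ it commutes with the reduced norms, and it also induces an isomorphism
\[
K_n(F)/\Nrd K_n(D)\ \cong\ K_n(\gr(F))/\Nrd K_n(\gr(D)).
\]
\end{thm}

\begin{proof}
Case I. \emph{Suppose $n\le2$.} Apply Lemma~\ref{splitlift} to the generic splitting field $M$ of $E$. For $a\in K_n(D)$,
\[
\res_{M/q(T)}\Nrd_{q(E)}(\rho_na)=\nu_M(\rho_na)=\phi\res_{L/F}\Nrd_D(a)=\res_{M/T}\rho_n\Nrd_D(a).
\]
The maps $K_n(T)\to K_n(q(T))\to K_n(M)$ are injective, and $\rho_n$ is onto. Hence $\Nrd_{q(E)}$ restricts to a map $\Nrd_E\colon K_n(E)\to K_n(T)$, and we have a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&U_n(D)&\to&K_n(D)&\to&K_n(E)&\to&0\\
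&&\downarrow&&\downarrow&&\downarrow\\
0&\to&U_n(F)&\to&K_n(F)&\to&K_n(T)&\to&0
\end{array}
\]
whose vertical maps are reduced norms. The left one is inverse to the isomorphism $\theta$ of Prop.~\ref{congru}. The snake lemma gives both assertions.

Case II. \emph{Suppose $\chr(F)=\chr(\ov F)$.} By Lemma~\ref{splitlift}, $\rho_n$ maps $\SK_n(D)$ into $\SK_n(E)$, and by Prop.~\ref{congru} it does so injectively. Take $b\in\SK_n(E)$. The generic splitting field of $E$ is the directed union of those of the $E_1$. So $b$ is the image of some $b_1\in\SK_n(E_1)$. Let $s\colon E_1\to D$ be as in Lemma~\ref{section}. Every splitting field of $D$ is, by means of $s$, a splitting field of $E_1$. Hence $s_*b_1\in\SK_n(D)$, and $\rho_n(s_*b_1)=b$.
\end{proof}

For $n=1$ the two isomorphisms are Th.~4.8 and Th.~4.11 of \cite{HaW1}. The next corollary extends the formula $\SK_1(D)\cong\SK_1(\ov D)$ for unramified $D$ (\cite{P}; \cite{HaW1}, Cor.~4.10(i)). In higher degrees the value group contributes.

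\begin{cor}\label{unram}
Assume \eqref{range}. If $\Ga_D=\Ga_F$ and this group is free abelian, then
\[
\SK_n(D)\ \cong\ \textstyle\bigoplus_{i=0}^{n-1}\SK_{n-i}(\ov D)\otimes\bigwedge^i\Ga_F.
\]
In particular, $\SK_2(D)\cong\SK_2(\ov D)\oplus(\SK_1(\ov D)\otimes\Ga_F)$ in every characteristic.
\end{cor}

\begin{proof}
Here $E\cong\ov D[\Ga_F]$. If $M$ is the generic splitting field of $\ov D$, then that of $E$ is $q(M[\Ga_F])$. By Cor.~\ref{low}(i), $\SK_n(E)$ is the kernel of $K_n(\ov D[\Ga_F])\to K_n(\ov D_M[\Ga_F])$. Now use \eqref{torus} and Th.~\ref{main}, noting that $\SK_0(\ov D)=0$.
\end{proof}

\section{Counterexamples in mixed characteristic}\label{mixed}

We now show that the comparison fails for every degree and pair of characteristics excluded by \eqref{range}.

\begin{thm}\label{fails}
For every prime $p$ and every $n\ge3$ there are a henselian field $F$ of characteristic $0$ with residue field $\mathbb F_p$ and a tame $F$-central division algebra $D$ of index $p$ such that $\SK_n(D)\ne0$ and $\SK_n(\gr(D))=0$.
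\end{thm}

\begin{proof}
Let $k=\mathbb Q_p(\zeta_p)$, and let $L$ be its unramified extension of degree $p$, with Galois group $G=\langle\sigma\rangle$. For a $p$-adic field, the Hilbert symbol identifies the torsion of $K_2$ with the group of roots of unity, and $K_3^M$ is uniquely divisible and embeds in $K_3$ (\cite{W3}, III.6 and VI.7). The $p$-primary roots of unity in both $k$ and $L$ form the group $\mu_p$. For $a,b\in k^*$ the Hilbert symbols of order $p$ satisfy $(a,b)_L=(a,N_{L/k}b)_k=1$. Hence the elements of order $p$ in $K_2(k)$ vanish in $K_2(L)$.

By Kahn's theorem \cite{Ka} and (K5), the kernel of $K_2(k)\to K_2(L)$ is isomorphic to $H^1(G,K_3^{\rm ind}(L))$. Since $G$ is cyclic and $K_3^M(L)$ is uniquely divisible, it follows that $\widehat H^{-1}(G,K_3(L))\ne0$. Also $K_3(k)\to K_3(L)$ is injective, by (K5) and because $K_3^M(k)$ is torsion-free. So there is
\[
y\in K_3(L)\quad\text{with}\quad N_{L/k}(y)=0\quad\text{and}\quad y\notin(1-\sigma)K_3(L).
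\]

Let $A=L((x;\sigma))$ be the twisted Laurent series ring. It is a division algebra of index $p$ with center $k((t))$, where $t=x^p$. Let $y_A\in K_3(A)$ be the image of $y$. If $M$ splits $A$, a simple $A_M$-module is free of rank one over $L\otimes_kM$. Hence $\nu_M(y_A)=\res_{M/k}N_{L/k}(y)=0$, and $y_A\in\SK_3(A)$. For the $x$-adic valuation, Lemma~\ref{lift} shows that $\rho_3(y_A)$ is the image of $y$ in $K_3(L[x^{\pm1};\sigma])$. By (K1), the kernel of the map from $K_3(L)$ to this group is $(1-\sigma)K_3(L)$. Thus $y_A\ne0$.

Put $m=n-3$ and $D=A((t_1))\cdots((t_m))$, with center $F=k((t))((t_1))\cdots((t_m))$. Apply Cor.~\ref{unram} to the valuation with residue algebra $A$ and value group $\zz^m$, which has equal characteristic $0$. It shows that $\SK_3(A)$ is a summand of $\SK_n(D)$. So $\SK_n(D)\ne0$.

Now give $F$ its full henselian valuation, of rank $m+2$ and with residue field $\mathbb F_p$. The unramified extension $LF$ splits $D$, so $D$ is tame. The ring $\gr(D)_0$ is a finite field of characteristic $p$, whose higher $K$-groups are finite of order prime to $p$. By Prop.~\ref{equiv} and \eqref{orbits},
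\[
K_n(\gr(D))\otimes\zz_{(p)}\ \cong\ H_n(\zz^{m+2},\zz_{(p)}),
\]
which is torsion-free. But $\SK_n(\gr(D))$ embeds in $\SK_n(q(\gr(D)))$, so it is killed by $p$. Hence it is zero.
\end{proof}

\begin{remark}
In these examples $\chr(\ov F)$ divides $\ind(D)$. We do not know whether there are also examples with $\ind(D)$ prime to $\chr(\ov F)$. In any case, Th.~\ref{descent}(i) gives $K_n(D;\zz/m)\cong K_n(\gr(D);\zz/m)$ for all $n$ and all $m$ invertible in $\ov F$.
\end{remark}

\appendix
\section{The complex of norms}\label{appnorms}

Let $W$ be a vector space of dimension $r$ over a valued division algebra $D$. Let $\mathcal X(W)$ be the simplicial complex whose vertices are the norms on $W$, and whose simplices are the finite sets of norms with a common splitting base. The simplicial set $\mathcal X_\bullet(W)$ of \S\ref{spec} consists of the tuples of vertices lying in a simplex, so it has the same homotopy type. For a base $(e_i)$ and $x\in\Omega^r$, let $\alpha_x$ be the norm split by $(e_i)$ with $\alpha_x(e_i)=x_i$. We say that a function \emph{separates} a set if it takes both a positive and a negative value there.

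\begin{lemma}\label{walls}
Given a norm $\beta$ and a base $(e_i)$ of $W$, there is a finite set $\mathcal H$ of affine functions on $\Omega^r$ with the following property: if no member of $\mathcal H$ separates $\Sigma\subseteq\Omega^r$, then $\beta$ and all the $\alpha_x$ with $x\in\Sigma$ have a common splitting base.
\end{lemma}

\begin{proof}
We use induction on $r$. For each $j$, extend $e_j$ to a splitting base of $\beta$, and let $W_j$ be the span of the other vectors of that base. For $i\ne j$ write $e_i=e_jc_{ij}+e_{ij}$ with $e_{ij}\in W_j$. Then $\beta(e_j)+v(c_{ij})\ge\beta(e_i)$. Let $\mathcal H$ consist of the differences of the functions $\beta(e_i)-x_i$ and, for each $j$, the functions given by induction for $\beta|_{W_j}$ and the base $(e_{ij})_{i\ne j}$.

If $\Sigma$ is not separated, there is one index $j$ that minimizes $\beta(e_j)-x_j$ for all $x\in\Sigma$. For these $x$,
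\[
x_j+v(c_{ij})\ \ge\ x_j+\beta(e_i)-\beta(e_j)\ \ge\ x_i.
\]
So $e_j$ and the $e_{ij}$ form a splitting base of $\alpha_x$, with values $x_j$ and $x_i$. Thus $W=e_jD\oplus W_j$ splits all the norms in question, and the induction hypothesis applies to $W_j$.
\end{proof}

\begin{thm}\label{contract}
The complex $\mathcal X(W)$ is contractible.
\end{thm}

\begin{proof}
For $0<\lambda<1$ in $\Omega$, the norm $\alpha_{\lambda x+(1-\lambda)y}$ is the least norm that is everywhere at least $\lambda\alpha_x+(1-\lambda)\alpha_y$. So it depends only on $\lambda$ and on the two norms $\alpha_x,\alpha_y$, and it is split by every base that splits both. We call it a convex combination of them.

Let $f\colon Y\to\mathcal X(W)$ be a simplicial map from a finite complex, and fix a norm $\beta$. For each simplex $\tau$ of $Y$ choose a base splitting the norms in $f(\tau)$. This gives coordinates on the norms split by that base, and a finite set $\mathcal H_\tau$ as in Lemma~\ref{walls}.

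We subdivide $Y$ repeatedly; $\tau$ will always denote a simplex of the original complex. Suppose that an edge $\{a,b\}$ lies in $\tau$ and that $h\in\mathcal H_\tau$ separates $\{f(a),f(b)\}$. Make a stellar subdivision at this edge, with new vertex $c$, and let $f(c)$ be the convex combination of $f(a)$ and $f(b)$ at which $h$ vanishes. The new map is simplicial. It is contiguous to the map sending $c$ to $f(a)$, so it is homotopic to the old one. The vertices in each original simplex still map to norms split by the chosen base.

This step lowers the number of edges in $\tau$ separated by $h$, since every new edge contains $c$. If $h'\in\mathcal H_{\tau'}$ separated no edge in $\tau'$ before the step, it separates none afterwards, by convexity. We may therefore treat the finitely many pairs $(\tau,h)$ in turn, until no $h\in\mathcal H_\tau$ separates an edge in $\tau$. By Lemma~\ref{walls}, the image of every simplex then spans a simplex together with $\beta$. So $f$ is null-homotopic.
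\end{proof}

\section{Rigidity}\label{apprigid}

Let $V$ be a henselian local ring with residue field $k$. In this appendix unmarked tensor products are over $V$. For a $V$-algebra $\Lambda$, let $\Phi(\Lambda)$ be one of the following spectra:
\begin{enumerate}
\item[(a)] the cofiber of multiplication by $\ell$ on $K(\Lambda)$, where $\ell$ is a prime invertible in $V$;
\item[(b)] the cofiber of the transfer $K(\Lambda\otimes V')_{hG}\to K(\Lambda)$, where $V'$ is a finite \'etale Galois extension of $V$ with group $G$.
\end{enumerate}
For commutative $\Lambda$, case (a) of Th.~\ref{rigid} is contained in Gabber's theorem \cite{Ga}, and case (b) with finite coefficients is closely related to \cite{CMM}. We give a direct proof of the form used in \S\ref{spec}. It combines the relative Picard group argument of Suslin (see \cite{SV}), the contraction of curves in \cite{BLR}, \S6.7, and the principle that $K$-theory is determined by smooth algebras (see \cite{EHKSY}, Appendix~A). In case (b), norms take the place of $\ell$-th powers.

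\begin{lemma}\label{homotopy}
The map $\Phi(\Lambda)\to\Phi(\Lambda[u])$ is an equivalence.
\end{lemma}

\begin{proof}
The group $NK_j(\Lambda)=K_j(\Lambda[u])/K_j(\Lambda)$ is naturally a continuous module over the ring of big Witt vectors $\mathbb W(V)=1+tV[[t]]$ (\cite{St,W1}). This settles (a), as $\ell$ is a unit of $\mathbb W(V)$.

The action is given by tensoring endomorphisms of projective $V$-modules with nilpotent endomorphisms of projective $\Lambda$-modules. So it satisfies the projection formula for $V'/V$. The trace $V'\to V$ is onto, so by successive approximation there is $w\in\mathbb W(V')$ whose transfer is the identity element of $\mathbb W(V)$. Let $N=NK_j(\Lambda\otimes V')$. The identity of $N$ equals $\sum_{g\in G}gwg^{-1}$, so the Tate cohomology of $N$ vanishes. Hence $H_i(G,N)=0$ for $i>0$, and the norm $N_G\to N$ is injective. The norm factors through the transfer $N_G\to NK_j(\Lambda)$, which is therefore injective. It is onto because $z$ is the transfer of $w\res(z)$. This proves (b).
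\end{proof}

\begin{thm}\label{rigid}
If $\Lambda$ is free of finite rank over $V$, then $\Phi(\Lambda)\to\Phi(\Lambda\otimes k)$ is an equivalence.
\end{thm}

\begin{proof}
By a filtered colimit we may assume that $V$ is the henselization of a finitely generated $\zz$-algebra at a prime. Fix $i$, and put $\cF(R)=\pi_i\Phi(\Lambda\otimes R)$ for commutative $V$-algebras $R$. The functor $\cF$ commutes with filtered colimits and is homotopy invariant. An $S\otimes R$-module $Q$ which is finitely generated projective over $R$ induces a map $[Q]\colon\cF(S)\to\cF(R)$. These maps are compatible with tensor products, and they are additive in short exact sequences by the additivity theorem. In case (a), $\ell^2\cF=0$. In case (b), $\cF(R\otimes V')=0$, because $V'\otimes V'=\prod_GV'$.

Steps 1--4 prove the following assertion.

\smallskip
\emph{Claim. Let $(R,\fm)$ be a complete noetherian local $V$-algebra, and let $C=\operatorname{Spec}(S)$ be \'etale over $\mathbb A^1_R$. If two sections $s_0,s_1$ of $C$ over $R$ agree modulo $\fm$, then $s_0^*=s_1^*\colon\cF(S)\to\cF(R)$.}

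\smallskip
Step 1. We compactify $C$. We may replace $C$ by any affine neighborhood of the common closed point $c$ of the sections. So assume that the closed fiber $C_0$ is irreducible. By Zariski's Main Theorem, $C$ is open in a scheme $P$ finite over $\mathbb P^1_R$. The image $H$ of $s_0$ is an effective Cartier divisor on $P$. As $H$ is affine, the maps $H^1(P,\cO((j-1)H))\to H^1(P,\cO(jH))$ are onto. These modules are noetherian, so the maps are bijective for large $j$. For such $j$, there is a global section $g$ of $\cO(jH)$ that generates it along $H$.

The morphism $(g:1)\colon P\to\mathbb P^1_R$ takes the value $\infty$ exactly on $H$. So it is quasi-finite at the points of $C_0$, and it has finite image on each component of the closed fiber of $P$ other than the closure of $C_0$. Let $P\to\ov C\to\mathbb P^1_R$ be its Stein factorization. After shrinking $C$, the map $C\to\ov C$ is an open immersion (\cite{EGA}, 4.4.1). The reduced complement $Z$ is proper over $R$ with finite closed fiber. Hence $Z$ is finite over $R$.

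\smallskip
Step 2. Let $\Pic(\ov C,Z)$ be the group of classes of line bundles on $\ov C$ with a trivialization on $Z$. Call a global section $s$ of such a bundle \emph{admissible} if it restricts to the trivialization. Its zero scheme $Y_s$ is proper and lies in the affine smooth curve $C$. So $Y_s$ is finite and flat over $R$, and it gives a map $[s]=[\cO_{Y_s}]\colon\cF(S)\to\cF(R)$.

Line bundles on these semilocal schemes are trivial, so $[ss']=[s]+[s']$. If $s,s'$ are admissible for the same pair, then $(1-u)s+us'$ is admissible over $R[u]$, and homotopy invariance gives $[s]=[s']$. An ample bundle is trivial on $Z$, so by Serre vanishing every class is a difference of classes having admissible sections. We obtain a homomorphism
\[
\chi\colon\Pic(\ov C,Z)\longrightarrow\Hom(\cF(S),\cF(R)).
\]
It sends the class $\xi$ of the divisor $s_0-s_1$ to $s_0^*-s_1^*$.

\smallskip
Step 3. In case (a) let $R'=R$, and let $\psi$ be multiplication by $\ell^2$. In case (b) let $R'=R\otimes V'$, and let $\psi$ be the norm. In both cases $\psi$ maps $\Pic(\ov C_{R'},Z_{R'})$ to $\Pic(\ov C,Z)$. We show that $\chi\psi=0$. Only case (b) needs proof.

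Let $s$ be an admissible section on $\ov C_{R'}$, with norm $N(s)$. View $\cO_{Y_s}$ as an $S\otimes R$-module. Then $[\cO_{Y_s}]$ factors through $\cF(R')=0$, so it suffices to prove $[\cO_{Y_s}]=[\cO_{Y_{N(s)}}]$. Let $B$ be the semilocal ring of $C$ at $c$ and the closed points of $Y_{N(s)}$, and let $B_1$ be its localization at the prime $\fm B$. Multiplication by $s$ on $B\otimes_RR'$ is given by a matrix $\mu$ over $B$, invertible over $B_1$, with
\[
\cO_{Y_s}=\coker(\mu),\qquad\cO_{Y_{N(s)}}=B/\det(\mu)B.
\]
Any square matrix over $B$ that is invertible over $B_1$ is injective modulo $\fm$. So it is injective with $R$-flat cokernel, and the cokernel is finite over $R$ since $R$ is complete. The rule $\mu\mapsto[\coker(\mu)]$ takes products to sums, so it extends to a homomorphism on $\GL(B_1)$. This homomorphism factors through $K_1(B_1)=B_1^*$, i.e., through the determinant. The required equality follows.

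\smallskip
Step 4. We show that $\xi$ is in the image of $\psi$. Let a subscript $j$ denote reduction modulo $\fm^{j+1}$. Then $\Pic(\ov C_j,Z_j)=H^1(\mathcal U_j)$, where $\mathcal U_j=\ker(\cO^*_{\ov C_j}\to\cO^*_{Z_j})$. The map $\mathcal U_j\to\mathcal U_{j-1}$ is onto, with kernel $1+\mathcal J_j$ for a coherent ideal $\mathcal J_j$ of square zero. As $\ov C_0$ has dimension one, there is an exact sequence
\[
H^1(\mathcal J_j)\longrightarrow\Pic(\ov C_j,Z_j)\longrightarrow\Pic(\ov C_{j-1},Z_{j-1})\longrightarrow0.
\]
There is a similar sequence over $R'$, with first term $H^1(\mathcal J_j)\otimes_RR'$. On the first terms $\psi$ induces multiplication by $\ell^2$ or the trace, and both are onto.

Since $\xi_0=0$, we can choose inductively compatible classes $\eta_j$ with $\eta_0=0$ and $\psi(\eta_j)=\xi_j$. By Grothendieck's existence theorem (\cite{EGA}, \S5), $\Pic(\ov C,Z)=\varprojlim\Pic(\ov C_j,Z_j)$, and likewise over $R'$. (The automorphism groups $H^0(\mathcal U_j)$ satisfy the Mittag-Leffler condition, as the rings $H^0(\cO_{\ov C_j})$ have finite length.) Hence $\xi=\psi(\eta)$ for some $\eta$. By Step 3, $\chi(\xi)=0$, which proves the Claim.

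\smallskip
Step 5. For a set $I$ of variables, let $V\{I\}$ be the henselization of $V[I]$ at the origin of the closed fiber. We show that $\cF(V)\to\cF(V\{I\})$ is bijective. We may assume that $I$ is finite. By induction it suffices to treat $R_1\to R$, where $R=V\{x_1,\dots,x_r\}$ and $R_1=V\{x_1,\dots,x_{r-1}\}$. Let $\epsilon\colon R\to R_1\subseteq R$ be the retraction with $\epsilon(x_r)=0$.

Any $z\in\cF(R)$ comes from $\cF(S_1)$, for an \'etale $R_1[x_r]$-algebra $S_1$ with a map $f\colon S_1\to R$. The maps $f$ and $\epsilon f$ define two sections of $\operatorname{Spec}(S_1\otimes_{R_1}\widehat R)$ that agree at the closed point. By the Claim, $z-\epsilon_*z$ vanishes in $\cF(\widehat R)$. By Artin approximation \cite{Ar}, every finitely generated $R$-subalgebra of $\widehat R$ retracts onto $R$. So $\cF(R)\to\cF(\widehat R)$ is injective, and $z=\epsilon_*z$.

\smallskip
Step 6. Consider the category of henselian local $V$-algebras with local structure map and residue field $k$. The functor $R\mapsto\fm_R$ to sets has the left adjoint $I\mapsto V\{I\}$. Let $R_\bullet\to k$ be the resulting cotriple resolution. Each $R_q$ has the form $V\{I\}$, and the simplicial set $\fm_{R_\bullet}$ is contractible.

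Since $R_q$ is henselian, the finitely generated projective modules over $\Lambda$, $\Lambda\otimes R_q$ and $\Lambda\otimes k$ have the same isomorphism classes. For such a $\Lambda$-module $Q$, the map $\Aut(Q\otimes R_\bullet)\to\Aut(Q\otimes k)$ is onto. Its kernel $1+\End(Q)\otimes\fm_{R_\bullet}$ is contractible, because $\End(Q)$ is free of finite rank over $V$. Taking classifying spaces and group completing, we get $|K(\Lambda\otimes R_\bullet)|\simeq K(\Lambda\otimes k)$. The same holds for $\Lambda\otimes V'$. With Step 5, this gives
\[
\Phi(\Lambda)\ \simeq\ |\Phi(\Lambda\otimes R_\bullet)|\ \simeq\ \Phi(\Lambda\otimes k).\qedhere
\]
\end{proof}

\end{document}
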